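# Monotone Polynomial Equations with Minima Are NP^PosSLP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newton's method computes the least solution of a strongly connected monotone system of polynomial equations (MSPE) after a number of iterations that is polynomial, provided no component of the solution is tiny. For controlled systems the right-hand sides also contain minima and maxima. Newton's method still converges linearly on such systems, but the complexity of solving them has not been determined. We show that comparing the least solution with a given vector is complete for $\mathrm{NP}^{\mathrm{PosSLP}}$, and so is deciding whether a finite solution exists. Hardness needs only minima. It holds for computing two bits of the solution of a strongly connected system whose solution lies between $1/2$ and $9$. With a single nonlinear monomial the problem is still NP-hard, and Newton's method can need exponentially many iterations for the first bit. As an application, minimizing the exponential moment of the cost of a branching Markov decision process is $\mathrm{NP}^{\mathrm{PosSLP}}$-complete.

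## 1. Introduction

We study fixed-point systems

$$
\begin{array}{rcl}
X_1&=&\mathrm{op}_1\{p_{11}(\mathbf X),\dots,p_{1k_1}(\mathbf X)\}\\
&\vdots&\\
X_n&=&\mathrm{op}_n\{p_{n1}(\mathbf X),\dots,p_{nk_n}(\mathbf X)\}
\end{array}
$$

in which each $\mathrm{op}_i$ is $\min$ or $\max$ and the polynomials $p_{ij}$ have nonnegative coefficients. Following [EGKS08], we call such a system $\mathbf X=\mathbf f(\mathbf X)$ a *min-max-MSPE*. It is a *min-MSPE* if only minima occur, and an *MSPE* if every $k_i$ is $1$. The least solution $\mu\mathbf f$ of an MSPE describes, for instance, the termination probabilities of a recursive probabilistic program [EY09]. Minima and maxima enter when a controller or an adversary makes some of the choices.

Much is known about MSPEs. Esparza, Kiefer and Luttenberger [EKL08] considered quadratic, strongly connected systems with $m$-bit coefficients. They proved that Newton's method has $i$ valid bits after

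$$3n^2m+2n^2|\log\mu_{\min}|+i$$

iterations, where $\mu_{\min}$ is the least component of $\mu\mathbf f$. Later work extended the analysis to all MSPEs [EKL10, SEY15]. It also gave polynomial-time approximation algorithms for *probabilistic* systems, in which the coefficients of each polynomial sum to at most $1$ [ESY17]. Approximating the solution of a general MSPE is at least as hard as PosSLP, the problem of finding the sign of an integer given by an arithmetic circuit [EY09].

Much of this theory is known to survive the addition of minima and maxima. Esparza, Gawlitza, Kiefer and Seidl [EGKS08] extended Newton's method to min-max-MSPEs and proved linear convergence. Etessami, Stewart and Yannakakis [ESY20] approximate probabilistic systems with minima, or with maxima, in polynomial time. For general min-max-MSPEs, the best bounds we know of are PosSLP-hardness and membership in the existential theory of the reals, and hence in the counting hierarchy [Mei26]. These bounds leave open whether some variant of Newton's method solves all such systems with polynomially many arithmetic operations.

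We close the gap:

> *Deciding whether $\mu\mathbf f\le\mathbf v$ is $\mathrm{NP}^{\mathrm{PosSLP}}$-complete, both for min-max-MSPEs and for min-MSPEs.*

The class $\mathrm{P}^{\mathrm{PosSLP}}$ captures polynomial time with exact rational arithmetic at unit cost [ABKM09]. So no such variant exists unless $\mathrm{NP}^{\mathrm{PosSLP}}=\mathrm{P}^{\mathrm{PosSLP}}$. The lower bounds hold under strong restrictions.

- The hard systems are strongly connected and have $\mu_{\min}\ge1/2$, which is the setting where the threshold of [EKL08] is polynomial. Computing two valid bits is already hard.
- The problem remains NP-hard if the whole system contains just one nonlinear monomial. On such systems Newton's method can need $2^{\Omega(n)}$ iterations for one bit. This last statement is unconditional.
- The hard systems arise from branching Markov decision processes with a risk-sensitive objective.

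The lower bound rests on one observation. A short chain of minima and averages computes a function that agrees with a *concave* parabola at exponentially many points. At those points it cancels the convexity created by multiplication, so a monotone system can evaluate an arbitrary arithmetic circuit exactly. The least solution then searches through all the points.

Several ingredients have precedents. Folding is used to approximate conics in [BN01, Yar17], and a recursion of averages and extrema drives the construction in [ABGJ18]. Pardalos and Vavasis [PV91] showed that one square makes quadratic programming NP-hard, using constraints that are not monotone. Signed numbers are stored in pairs of nonnegative variables in [EY09]. Our upper bound uses cone vectors in the sense of [EKL08], and applies Newton's method to a derivative, as is done when computing turning points [MS80].

Section 2 fixes notation. Section 3 proves hardness, and Section 4 transfers it to stochastic models. Section 5 treats systems with one square. Section 6 proves the matching upper bound, and Section 7 concludes.

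## 2. Preliminaries

### 2.1. Notation

Bold letters denote vectors, and $\mathbf e_p$ is the $p$-th unit vector. Inequalities, minima and absolute values of vectors and matrices are taken entrywise. We write $\mathbf x\succ\mathbf 0$ if all entries of $\mathbf x$ are positive. Logarithms are binary. Completeness refers to polynomial-time many-one reductions.

### 2.2. Systems with Minima and Maxima

Coefficients are rational and written in binary. All polynomials have degree at most $2$; higher degrees are removed by auxiliary variables in the usual way. A system is *strongly connected* if every variable depends, directly or indirectly, on every other one.

We regard $\mathbf f$ as a monotone map on $[0,\infty]^n$, with $0\cdot\infty=0$. The theorems of Kleene and Tarski give the following.

**Fact 2.1.** *The least fixed point $\mu\mathbf f$ is the limit of $\mathbf f^k(\mathbf 0)$. It is also the least $\mathbf x$ with $\mathbf f(\mathbf x)\le\mathbf x$.*

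The system is *feasible* if $\mu\mathbf f$ is finite. A vector $\boldsymbol\nu$ has *$i$ valid bits* if $|\boldsymbol\nu-\mu\mathbf f|\le2^{-i}\mu\mathbf f$. The *decision problem* asks, given $\mathbf f$ and $\mathbf v\in(\mathbb Q_{\ge0}\cup\{\infty\})^n$, whether $\mathbf f$ is feasible and $\mu\mathbf f\le\mathbf v$. Feasibility is a special case.

### 2.3. Straight-Line Programs

A *straight-line program* (SLP) starts from $1$ and its inputs, and applies a sequence of operations $+,-,\times$. Its size is the number of operations. PosSLP asks whether a given SLP without inputs computes a positive integer.

A *rational SLP* may also divide by nonzero values. Keeping numerators and denominators separately converts it into an SLP of proportional size. Hence a PosSLP oracle can check that a rational SLP never divides by zero, and can compare its outputs.

We need the following consequence of quantifier elimination [BPR06, Theorem 14.16] and Cauchy's bound on roots.

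**Fact 2.2.** *Consider formulas over the reals with a bounded number of quantifier alternations, built from integer polynomials of bounded degree. If such a formula of length $\ell$ defines a finite subset of $\mathbb R$, then the absolute value of every nonzero element lies in $[1/R,R]$, where $R=2^{2^{\mathrm{poly}(\ell)}}$.*

Such formulas may mention numbers given by SLPs, at the cost of one variable per operation. The numbers $2^{\pm2^k}$ have rational SLPs of size $O(k)$.

## 3. Hardness for min-MSPEs

This section is devoted to the following theorem.

**Theorem 3.1.** *Let $L\in\mathrm{NP}^{\mathrm{PosSLP}}$. From a word $w$ one can compute in polynomial time a strongly connected min-MSPE with a variable $T$, such that all components of its least solution $\boldsymbol\mu$ lie in $[1/2,9]$, and*

$$w\in L\ \Rightarrow\ \mu_T<2,\qquad\qquad w\notin L\ \Rightarrow\ \mu_T=4 .$$

Two valid bits distinguish these cases. Moreover, the additional equation

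$$Y=1+TY^2/12 \tag{1}$$

has a finite solution exactly when $T\le3$. It becomes quadratic once $Y^2$ is given a variable of its own. This yields:

**Corollary 3.2.** *For min-MSPEs, the decision problem and feasibility are $\mathrm{NP}^{\mathrm{PosSLP}}$-hard.*

The systems in the proof have a simple shape. One equation is $T=\min\{4,q(\mathbf X)\}$, and the others are acyclic once $T$ is fixed. Let $X(t)$ be the value of a variable $X$ when $T=t$. Let $\mathbf x(t)$ be the vector of all these values, and put $F(t)=q(\mathbf x(t))$. Then $\mu_T\le4$ and $\boldsymbol\mu=\mathbf x(\mu_T)$. By Fact 2.1,

$$F(t)\le t\ \Rightarrow\ \mu_T\le t,\qquad\qquad \mu_T<4\ \Rightarrow\ F(\mu_T)=\mu_T. \tag{2}$$

The proof has three steps. The first builds the concave parabola. For $N\ge1$ define a grid of $2^N$ points in $(1,2)$, and the distance to it:

$$G=\{\,1+(2j+1)2^{-N-1}:0\le j<2^N\,\},\qquad \delta(t)=\min_{g\in G}|t-g| .$$

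Let $A_0$ and $B_0$ abbreviate $3$ and $2T$. Put $\sigma_k=\sum_{j<k}4^{-j-2}<1/12$, and consider the equations

$$
\begin{aligned}
A_{k+1}&=\min\{A_k+4^{-k-1},\ B_k+4^{-k-1}\}, &&0\le k<N,\\
B_{k+1}&=(A_k+B_k)/2, &&0\le k<N,\\
C&=(A_N+B_N)/2+3/4-\sigma_N .
\end{aligned}\tag{3}
$$

All their coefficients are nonnegative.

**Lemma 3.3.** *For all $t\ge0$ we have $C(t)=4t-t^2+\delta(t)^2$.*

*Proof.* Put $h_k=2^{-k-2}$, and define $s_0=t-3/2$ and $s_{k+1}=|s_k|-h_k$. Let $G_0=\{3/2\}$ and $G_{k+1}=G_k\pm h_k$, so that $G_N=G$.

Points of $G_k$ are at least $4h_k$ apart. So if $g\in G_k$ is nearest to $t$, then one of $g\pm h_k$ is nearest to $t$ in $G_{k+1}$. By induction, $|s_k|$ is the distance from $t$ to $G_k$. In particular, $|s_N|=\delta(t)$.

Write $Q_k=(A_k+B_k)/2$. We claim that

$$A_k=Q_k-2^{-k}s_k,\qquad B_k=Q_k+2^{-k}s_k,\qquad Q_k=4t-t^2-\tfrac34+\sigma_k+s_k^2 . \tag{4}$$

This holds for $k=0$. If it holds for $k$, then $A_{k+1}=Q_k-4h_k|s_k|+4h_k^2$ and $B_{k+1}=Q_k$. Hence

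$$B_{k+1}-A_{k+1}=2^{-k}s_{k+1},\qquad Q_{k+1}=Q_k-2h_k|s_k|+2h_k^2=Q_k+s_{k+1}^2-s_k^2+h_k^2 .$$

This is (4) for $k+1$. The case $k=N$ proves the lemma. ∎

The second step uses $C$ to compute with signed numbers. We say that a pair of variables $(X^+,X^-)$ *carries* a polynomial $\varphi$ if, for all $t\in[0,4]$,

$$|\varphi(t)|\le t/2,\qquad t\pm\varphi(t)\le X^\pm(t)\le6,$$

and moreover $X^\pm(g)=g\pm\varphi(g)$ for all $g\in G$.

**Lemma 3.4.** *Let $\Psi\in\mathbb Z[t]$ be given by an SLP of size $\ell\ge1$. By adding $O(\ell)$ acyclic equations to (3), we obtain a pair that carries $ct^a\Psi(t)$, for some $c>0$ and $a\in\mathbb N$.*

*Proof.* For $|\alpha|\le1/2$, the pair $X^\pm=(1\pm\alpha)T$ carries $\alpha t$.

Suppose $X^\pm$ carries $\varphi$ and $Y^\pm$ carries $\psi$. Exchanging $X^+$ and $X^-$ gives $-\varphi$, and the pair $(X^\pm+Y^\pm)/2$ carries $(\varphi+\psi)/2$. The pair

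$$Z^\pm=\min\Big\{6,\ \frac{X^+Y^\pm+X^-Y^\mp}{8}+\frac C4\Big\}$$

carries $\varphi\otimes\psi:=\varphi\psi/4$. Indeed, $t\pm\varphi$ and $t\pm\psi$ are nonnegative, so the second argument of the minimum is at least

$$\frac{2t^2\pm2\varphi\psi}{8}+\frac{4t-t^2}{4}=t\pm\frac{\varphi\psi}{4},$$

with equality on $G$. Also $|\varphi\psi/4|\le t^2/16\le t/2$, so this bound is at most $6$.

We now represent each intermediate result of the SLP as a quotient $\varphi/\psi$ of carried polynomials, where $\psi$ is a monomial with a positive coefficient. The inputs are

$$1=\frac{t/2}{t/2},\qquad t=\frac{(t/2)\otimes(t/2)}{t/16},$$

and the operations are

$$\frac\varphi\psi\cdot\frac{\tilde\varphi}{\tilde\psi}=\frac{\varphi\otimes\tilde\varphi}{\psi\otimes\tilde\psi},\qquad
\frac\varphi\psi\pm\frac{\tilde\varphi}{\tilde\psi}=\frac{(\varphi\otimes\tilde\psi\pm\tilde\varphi\otimes\psi)/2}{(\psi\otimes\tilde\psi+0)/2}.$$

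The last numerator is the required polynomial. ∎

The third step encodes an entire oracle computation in one polynomial. It removes comparisons by the scaled Newton iteration for the sign function; see [Hig08, Chapter 5]. A deterministic oracle computation is reduced to a single PosSLP instance in [RMDP26].

**Lemma 3.5.** *Let $L\in\mathrm{NP}^{\mathrm{PosSLP}}$. From $w$ one can compute in polynomial time a number $N$ in unary and an SLP for some $\Psi\in\mathbb Z[t]$, such that $\Psi$ has no zero on $G$, and $w\in L$ if and only if $\Psi(g)<0$ for some $g\in G$.*

*Proof.* Encode a candidate computation, including its queries and their claimed answers, by $\mathbf y\in\{0,1\}^N$. The integer described by a query is computed from $\mathbf y$ by an SLP of polynomial size. For each instruction, this SLP sums all possible results, each multiplied by a $0/1$ selector.

For a query with value $z$ and claimed answer $a\in\{0,1\}$, the odd integer $(2a-1)(2z-1)$ is positive exactly when the answer is correct. That $\mathbf y$ is otherwise a valid accepting computation is a Boolean condition, which an SLP evaluates to $\pm1$. We thus get SLPs $P_1,\dots,P_m$ with odd values, such that $w\in L$ if and only if some $\mathbf y$ makes all $P_i(\mathbf y)$ positive.

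For the moment, allow the constant $1/2$ and the operation $\mathrm{sgn}$. On input $t\in G$, compute the integer $2^N(t-1)-1/2$, and extract its binary digits $\mathbf y$ by $N$ comparisons. An integer $a$ is tested for $a\ge0$ using $\mathrm{sgn}(2a+1)$. Then output

$$\mathrm{sgn}\Big(2\sum_i\big(1-\mathrm{sgn}\,P_i(\mathbf y)\big)-1\Big).$$

The output is $-1$ if all $P_i(\mathbf y)$ are positive, and $1$ otherwise. Let $\ell$ be the size of this program. Its values are bounded by $R=2^{2^\ell}$, and $\mathrm{sgn}$ is applied only to odd integers.

We next approximate $\mathrm{sgn}\,x$ for $1/2\le|x|\le2R$. If $K^{-2}\le|x|\le K^2$, then $(x+1/x)/(2K)$ has the sign of $x$ and absolute value in $[1/K,K]$. So $O(\ell)$ such steps bring $|x|$ into $[1/2,2]$. Each further step $x\mapsto(x+1/x)/2$ squares $(|x|-1)/(|x|+1)$. Hence a rational SLP of size $\mathrm{poly}(\ell)$ achieves error at most $(3R)^{-\ell}/2$.

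Substitute this approximation for every $\mathrm{sgn}$. An arithmetic operation multiplies the largest error so far by at most $3R$, as long as that error is at most $1$. By induction all errors are at most $1/2$. So every approximation is used within its range, and the output has the correct sign. Let $\Psi$ be the product of the numerator and the denominator of the output. ∎

*Proof of Theorem 3.1.* Take $N$ and $\Psi$ from Lemma 3.5, and a pair carrying $\varphi=ct^a\Psi$ from Lemma 3.4. The polynomial $\varphi$ has a circuit of polynomial size and no zero on $G$. Hence there is a number $R=2^{2^{\mathrm{poly}(|w|)}}$ such that $|\varphi|\ge1/R$ on $G$ and $|\varphi'|\le R$ on $[0,4]$.

Choose a polynomially bounded $k$ with

$$2^{-2^k}<\min\{R^{-3},\,2^{-2N-5}\}.$$

Squaring $t/2$ with $\otimes$, $k$ times over, gives $4\omega$, where $\omega(t)=(t/8)^{2^k}$. Note that $\omega\le2^{-2^k}$ on $[0,4]$. One more product gives a pair $Z^\pm$ carrying $\omega\varphi$. Close the system with

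$$T=\min\{4,\ Z^+/2+(C+T^2)/8\}.$$

By Lemma 3.3,

$$F(t)-t\ \ge\ \delta(t)^2/8+\omega(t)\varphi(t)/2\qquad(0\le t\le4), \tag{5}$$

with equality on $G$.

For $t\le1$ the first term of (5) is at least $2^{-2N-5}$, and the second is smaller in absolute value. So $\mu_T>1$ by (2).

If $w\in L$, then $F(g)<g$ for some $g\in G$, and $\mu_T\le g<2$.

If $w\notin L$, then $\varphi\ge1/R$ on $G$, and so $\varphi\ge1/R-R\delta$ on $[0,4]$. For $0<t\le4$ we get

$$F(t)-t\ \ge\ \frac{\delta^2}{8}-\frac{\omega R\delta}{2}+\frac{\omega}{2R}\ \ge\ \frac\omega2\Big(\frac1R-\omega R^2\Big)\ >\ 0 .$$

Hence $\mu_T=4$.

For $t\in[1,4]$ the variables of the pairs lie in $[1/2,6]$, and those of (3) lie in $[2,9]$. Every variable depends on $T$. Deleting those on which $T$ does not depend makes the system strongly connected. ∎

## 4. Stochastic Models

The hard systems are not probabilistic, since their coefficients may sum to more than $1$. Such sums occur when one optimizes an exponential moment, the quantity behind Chernoff bounds and risk-sensitive control.

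### 4.1. Branching Markov Decision Processes

A *branching Markov decision process* (BMDP) has finitely many types, and each type has finitely many actions. An action is a rational probability distribution over finitely many outcomes. An outcome consists of a cost in $\mathbb N$, written in unary, and a multiset of at most two types, the offspring.

The process starts with one individual. In each generation a controller, who knows the history, picks an action for every individual. The outcomes are then drawn independently, and each individual is replaced by its offspring. Let $K\in\mathbb N\cup\{\infty\}$ be the total cost.

Optimal extinction probabilities can be approximated in polynomial time [ESY20]. For positive costs, the optimal value of $\mathbb E[K]$ can be computed in polynomial time [EWY08].

### 4.2. Exponential Moments

Let $V_i$ be the infimum of $\mathbb E[2^K]$ over all controllers, starting from type $i$.

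**Theorem 4.1.** *Given a BMDP and a type $i$, it is $\mathrm{NP}^{\mathrm{PosSLP}}$-complete to decide whether $V_i<\infty$. The same holds for deciding whether $V_i\le v$, for a given rational $v$.*

*Proof.* Let $f_i$ be the minimum, over the actions of type $i$, of

$$\sum_{\text{outcomes}}\text{probability}\cdot2^{\text{cost}}\cdot\prod_{j\in\text{offspring}}X_j .$$

By induction on $k$, the optimal value for the first $k$ generations is the product of the numbers $\mathbf f^k(\mathbf 1)_j$ over the initial individuals. As $\mathbf f(\mathbf 1)\ge\mathbf 1$, the vectors $\mathbf f^k(\mathbf 1)$ increase to the least fixed point $\mathbf x\ge\mathbf 1$. So $\mathbf V\ge\mathbf x$. A controller who always picks an action that is minimal at $\mathbf x$ keeps the value for $k$ generations at most $\mathbf x$. By monotone convergence, $\mathbf V=\mathbf x$.

For membership, guess a set of types of finite value that contains $i$, and discard the actions that can leave it. Reject if one of these types has no action left. The substitution $\mathbf X=\mathbf 1+\mathbf Y$ yields a min-MSPE, to which Theorem 6.1 below applies.

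For hardness, take the system of Theorem 3.1 together with (1). Define a vector $\mathbf a$ by

$$T=\tfrac1{16},\qquad A_k=B_k=\tfrac18,\qquad C=\tfrac12,\qquad X^\pm=\tfrac1{32}\ \text{ for all pairs},$$

and give the value $1$ to the variables for $Y$ and $Y^2$. Inspection of the equations shows that $\mathbf a\le\mathbf f(\mathbf a)$ and $\mathbf a\le\mu\mathbf f$.

Rescale each variable $X_j$ by $a_j$. Every polynomial then has coefficient sum $W\ge1$. It corresponds to an action that picks a monomial with probability proportional to its coefficient. Independently, the action draws a cost $c\in\{0,\lceil\log W\rceil\}$ with $\mathbb E[2^c]=W$. The resulting BMDP has $V_j=(\mu\mathbf f)_j/a_j$. So $w\in L$ is equivalent to $V_T\le32$, and also to $V_Y<\infty$. ∎

## 5. Systems with One Square

In this section $T^2$ is the only nonlinear monomial, and it occurs once.

We first bound the threshold of Newton's method from below. For a vector $\boldsymbol\nu$, let $\mathbf f_{\boldsymbol\nu}$ arise from $\mathbf f$ by replacing every polynomial with its first-order Taylor polynomial at $\boldsymbol\nu$. The *Newton sequence* starts at $\boldsymbol\nu^{(0)}=\mathbf 0$. The iterate $\boldsymbol\nu^{(k+1)}$ is the least $\mathbf x\ge\boldsymbol\nu^{(k)}$ with $\mathbf f_{\boldsymbol\nu^{(k)}}(\mathbf x)\le\mathbf x$; compare [EGKS08]. Thus each step solves the linearized system exactly, minima included.

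**Theorem 5.1.** *For every $N\ge1$ there is a strongly connected min-MSPE with $2N+2$ variables, coefficients of $O(N)$ bits, one square, and least solution in $[2,9]^{2N+2}$, such that $\boldsymbol\nu^{(k)}$ does not have one valid bit for any $k<2^N$.*

*Proof.* Add to (3) the equation $T=\min\{4,(C+T^2+4^{-N})/4\}$. Then $F(t)=t+(\delta(t)^2+4^{-N})/4>t$, so $\mu_T=4$.

Let $g_0<g_1<\cdots$ be the points of $G$. We show by induction that $\boldsymbol\nu^{(k)}\le\mathbf x(g_k)$ for $k<2^N$. This is clear for $k=0$. Suppose it holds for some $k<2^N-1$, and put $a=\nu^{(k)}_T\le g_k$.

Linearization replaces $T^2$ by $T^2-(T-a)^2$. Since $g_{k+1}-a\ge2^{-N}$, the linearized right-hand side for $T$ at $\mathbf x(g_{k+1})$ is at most

$$g_{k+1}+\big(4^{-N}-(g_{k+1}-a)^2\big)/4\ \le\ g_{k+1}.$$

The other equations hold exactly at $\mathbf x(g_{k+1})$, and $\mathbf x(g_{k+1})\ge\mathbf x(g_k)\ge\boldsymbol\nu^{(k)}$. Hence $\boldsymbol\nu^{(k+1)}\le\mathbf x(g_{k+1})$.

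It follows that $\nu^{(k)}_T<2$ for all $k<2^N$. ∎

Unless $\mathrm P=\mathrm{NP}$, no other method solves these systems in polynomial time.

**Theorem 5.2.** *For feasible min-MSPEs with one square, it is NP-hard to distinguish $\mu_T<2$ from $\mu_T=4$.*

*Proof.* Take a 3-CNF formula with $n$ variables and $m$ clauses. Put $r=\lceil\log4m\rceil$ and $N=nr$, and use the equations (3).

Let $z_k=2^{k+1}s_k$, so that $z_0=2t-3$ and $z_{k+1}=2|z_k|-1$. Assign the *penalty* $(1-z_{(i-1)r})/2$ to the $i$-th Boolean variable, and $(1+z_{(i-1)r})/2$ to its negation. Let $\pi(t)$ be the sum, over the clauses, of the least penalty of a literal in the clause.

Since $Q_{k+1}=(A_{k+1}+Q_k)/2$, the value of $C$ is $2^{k-N}Q_k$ plus an affine expression in $A_{k+1},\dots,A_N$ with nonnegative coefficients. By (4), replacing $Q_k$ with $A_k$ or $B_k$ changes this value by $\mp2^{-N}s_k$. So for $|\theta|\le2^{-N}$, the function $C+\theta s_k$ is an affine expression with nonnegative coefficients. In particular, this holds for

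$$C+4^{-N}\Big(\text{penalty}-\frac1{4m}\Big)$$

for every literal. Let the variable $K_j$ be the minimum of these expressions over the $j$-th clause, and put

$$T=\min\Big\{4,\ \frac14\Big(T^2+\frac1m\sum_jK_j\Big)\Big\}.$$

Then

$$4(F(t)-t)=\delta(t)^2+\frac{4^{-N}}{m}\Big(\pi(t)-\frac14\Big).$$

Suppose the formula has a satisfying assignment. Set $z_N=0$ and $z_k=\pm(1+z_{k+1})/2$, with the minus sign exactly when $k=(i-1)r$ and the $i$-th variable is false. These values belong to the point $t=(3+z_0)/2$, which lies in $G$ because $z_N=0$. For $k=(i-1)r$ we have $1-|z_k|=2^{-r}(1-z_{k+r})\le2^{1-r}$. So true literals have penalty at most $2^{-r}$, and $\pi(t)\le1/4$. Hence $F(t)\le t$ and $\mu_T<2$.

Suppose the formula is unsatisfiable. Let $t\ge0$ have distance $a$ from $[1,2]$. Then $|z_k|\le1+2^{k+1}a$, so every penalty is at least $-2^Na$. The signs of the $z_k$ define an assignment, with zeros resolved arbitrarily. In a clause that it violates, all penalties are at least $1/2$. Thus $\pi(t)\ge1/2-m2^Na$. If $a>0$ then $\delta(t)=a+2^{-N-1}$, so in all cases $\delta(t)^2\ge2^{-N}a$. Hence $F(t)>t$ for all $t$, and $\mu_T=4$. ∎

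## 6. An Upper Bound for General min-max-MSPEs

**Theorem 6.1.** *The decision problem for min-max-MSPEs is in $\mathrm{NP}^{\mathrm{PosSLP}}$. Hence the decision problem and feasibility are $\mathrm{NP}^{\mathrm{PosSLP}}$-complete, both for min-max-MSPEs and for min-MSPEs.*

It is not enough to guess which polynomial attains each minimum and maximum, because the remaining MSPE must still be solved to exponentially many bits. Newton's method alone may be too slow for that. We therefore also guess a program that computes the solution. The next proposition says that a short one exists.

**Proposition 6.2.** *Let $\mathbf X=\mathbf g(\mathbf X)$ be a quadratic MSPE in $n$ variables whose coefficients are given by a rational SLP of size $\ell$. Let $\mathbf y\succ\mathbf 0$ be a fixed point such that $\mathbf g'(\mathbf y)$ has spectral radius less than $1$. Then for every $k$, some rational SLP of size $\mathrm{poly}(n,\ell,k)$ computes $\mathbf y$ with error at most $2^{-2^k}$.*

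*Proof of Theorem 6.1.* By Fact 2.2 there is $R_0=2^{2^{\mathrm{poly}}}$ such that all components of $\mu\mathbf f$ are at most $R_0$ if $\mathbf f$ is feasible. Put

$$\beta(\mathbf x)=\max_i\max\{f_i(\mathbf x)-x_i,\ x_i-v_i\}.$$

For a negative instance, the minimum of $\beta$ on $[0,R_0+1]^n$ is positive by Fact 2.1. By Fact 2.2 it is at least $1/R_1$, where $R_1=2^{2^{\mathrm{poly}}}$.

The algorithm guesses a rational SLP of polynomial size for a vector $\mathbf x$. It accepts if $\mathbf x\in[0,R_0+1]^n$ and $\beta(\mathbf x)<1/R_1$. So it never accepts a negative instance.

Consider a positive instance, and let $\boldsymbol\mu=\mu\mathbf f$. Replace each minimum by a polynomial that attains it at $\boldsymbol\mu$. The resulting map $\mathbf h$ satisfies $\mathbf h\ge\mathbf f$ and $\mathbf h(\boldsymbol\mu)=\boldsymbol\mu$, so $\mu\mathbf h=\boldsymbol\mu$. Let $\varepsilon=1/(2R_0R_1)$, and let $\mathbf y\le\boldsymbol\mu$ be the least fixed point of $(1-\varepsilon)\mathbf h$. Then

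$$\mathbf f(\mathbf y)-\mathbf y\le\varepsilon\,\mathbf h(\mathbf y)\le\varepsilon\boldsymbol\mu ,$$

so $\beta(\mathbf y)\le1/(2R_1)$.

By Fact 2.1, $\mathbf y$ and $\boldsymbol\mu$ have the same zero components. Set these variables to $0$ and remove them. In $(1-\varepsilon)\mathbf h$, replace each maximum by a polynomial that attains it at $\mathbf y$. This gives an MSPE $\mathbf g$ with $\mathbf g(\mathbf y)=\mathbf y$ and $\mathbf g(\boldsymbol\mu)\le(1-\varepsilon)\boldsymbol\mu$. Its coefficients are nonnegative, so

$$\mathbf 0\le\mathbf g'(\mathbf y)(\boldsymbol\mu-\mathbf y)\le\mathbf g(\boldsymbol\mu)-\mathbf y\le(\boldsymbol\mu-\mathbf y)-\varepsilon\boldsymbol\mu .$$

Hence $\boldsymbol\mu-\mathbf y\succ\mathbf 0$, and $\mathbf g'(\mathbf y)$ has spectral radius less than $1$.

The Lipschitz constant of $\beta$ on $[0,R_0+1]^n$ is at most $2^{2^{\mathrm{poly}}}$. By Fact 2.2, so are the reciprocals of the nonzero $y_i$. Thus Proposition 6.2, with a polynomially bounded $k$, provides a program that is accepted. ∎

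It remains to prove Proposition 6.2. We maintain a set $I$ of variables on which Newton's method converges quadratically when the other variables are held fixed. We then show how to enlarge $I$ by one element at polynomial cost.

### 6.1. Admissible Radii

Let $M=\mathbf g'(\mathbf y)$, and let $H$ be the second derivative of $\mathbf g$. It is a symmetric bilinear map with nonnegative coefficients. Writing $H(\mathbf e)$ for the matrix $H(\mathbf e,\cdot)$, we have

$$\mathbf g(\mathbf y+\mathbf e)=\mathbf y+M\mathbf e+\tfrac12H(\mathbf e,\mathbf e),\qquad \mathbf g'(\mathbf y+\mathbf e)=M+H(\mathbf e),\qquad H(\mathbf y)\le M .$$

Fix $\mathbf d=(\mathrm{Id}-M)^{-1}\mathbf 1$ and $\tau=10^{-4}$.

For a set $I$ of indices, let $J$ be the coordinate projection onto $I$, and write $\mathbf x^\circ=\mathbf x-J\mathbf x$. Let $S\ge0$ be the inverse of the $I\times I$ block of $\mathrm{Id}-M$, padded with zeros.

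We call $\boldsymbol\rho\ge\mathbf 0$ an *$I$-cone vector* if $JM\boldsymbol\rho\le J\boldsymbol\rho$. These vectors include $\mathbf d$, and are closed under minima and positive multiples. Each of them satisfies

$$J\boldsymbol\rho=S\mathbf a,\qquad\text{where }\ \mathbf a=J(\mathrm{Id}-M)\boldsymbol\rho+JM\boldsymbol\rho^\circ\ \ge\ JM\boldsymbol\rho^\circ . \tag{6}$$

**Definition 6.3.** An $I$-cone vector $\mathbf r\succ\mathbf 0$ is *admissible for $I$* if $\mathbf r\le\tau\mathbf y$ and $S\,H(\mathbf r)\,S\le\tau S$.

Fix an admissible $\mathbf r$. Put $\Delta=H(\mathbf r)\le\tau M$ and $\|\mathbf e\|=\max_i|e_i|/r_i$. By (6), every $I$-cone vector $\boldsymbol\rho$ satisfies

$$S\Delta\boldsymbol\rho=S\Delta\boldsymbol\rho^\circ+S\Delta S\mathbf a\le\tau SM\boldsymbol\rho^\circ+\tau S\mathbf a\le2\tau J\boldsymbol\rho . \tag{7}$$

For a complex point $\mathbf z=\mathbf y+\mathbf e$ with $\|\mathbf e\|\le10$, define $S(\mathbf z)$ like $S$, with $\mathbf g'(\mathbf z)$ in place of $M$. Since $(S\Delta)^jS\le\tau^jS$, this inverse exists and equals $\sum_j(SH(\mathbf e))^jS$. Consequently

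$$|\mathbf g'(\mathbf z)-M|\le10\tau M,\qquad|S(\mathbf z)-S|\le11\tau S . \tag{8}$$

**Lemma 6.4.** *Let $\mathbf e^\circ$ be a complex vector supported outside $I$, with $\|\mathbf e^\circ\|\le4$.*

1. *It has a unique extension $\mathbf e$ with $\|\mathbf e\|\le8$ such that $\mathbf y+\mathbf e$ satisfies the equations indexed by $I$. The extension is holomorphic in $\mathbf e^\circ$, and real if $\mathbf e^\circ$ is real.*
2. *If $|\mathbf e^\circ|\le\boldsymbol\rho\le\mathbf r$ for an $I$-cone vector $\boldsymbol\rho$, then $|\mathbf e|\le2\boldsymbol\rho$.*
3. *Newton's method for these equations, started within $\mathbf r$ of $\mathbf y$ on $I$, has error of norm at most $2^{-2^j}$ after $j\ge1$ steps.*

*Proof.* The extensions sought are the fixed points of

$$\mathbf e\mapsto\mathbf e^\circ+SM\mathbf e^\circ+\tfrac12SH(\mathbf e,\mathbf e).$$

By (6) and (7), this map sends extensions of norm at most $8$ to extensions of norm at most $4+64\tau$. It has Lipschitz constant at most $16\tau$ there. The contraction principle gives part 1.

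Under the hypothesis of part 2, the map preserves the set $|\mathbf e|\le2\boldsymbol\rho$, because $SM\boldsymbol\rho^\circ+2S\Delta\boldsymbol\rho\le(1+4\tau)J\boldsymbol\rho$.

A Newton step at $\mathbf z$ turns an error $\boldsymbol\xi$ into $-\frac12S(\mathbf z)H(\boldsymbol\xi,\boldsymbol\xi)$. By (7) and (8), this has norm at most $2\tau\|\boldsymbol\xi\|^2$. Initially $\|\boldsymbol\xi\|\le9$. So all iterates satisfy $\|\mathbf z-\mathbf y\|\le9$, and part 3 follows. ∎

We call $\mathbf y+\mathbf e$ the *completion* of its coordinates outside $I$.

### 6.2. Improving the Other Coordinates

For $p\notin I$ define

$$\mathbf u=\mathbf e_p+SM\mathbf e_p,\qquad \mathbf w^\top=\mathbf e_p^\top+\mathbf e_p^\top MS,\qquad \gamma=\mathbf w^\top(\mathrm{Id}-M)\mathbf u,\qquad b=\mathbf w^\top H(\mathbf u,\mathbf u).$$

Both $(\mathrm{Id}-M)\mathbf u$ and $\mathbf w^\top(\mathrm{Id}-M)$ vanish on $I$ and equal $\gamma$ at $p$. By block inversion, the matrix that replaces $S$ for the set $I\cup\{p\}$ is

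$$S^+=S+\mathbf u\mathbf w^\top/\gamma . \tag{9}$$

In particular, $\gamma=1/S^+_{pp}>0$. Since $\mathbf u$ is an $I$-cone vector, (7) and admissibility give

$$S\Delta\mathbf u\le2\tau\mathbf u,\qquad \mathbf w^\top\Delta S\le2\tau\,\mathbf e_p^\top MS\le2\tau\mathbf w^\top . \tag{10}$$

By (6), every $I$-cone vector satisfies $\boldsymbol\rho\ge\rho_p\mathbf u$. Hence $\tilde{\mathbf d}=\mathbf d-d_p\mathbf u$ is an $I$-cone vector with $\tilde d_p=0$. Finally put

$$\lambda_p=\frac{r_p}{d_p},\qquad\theta_p=\frac{\gamma}{b\,d_p}\in(0,\infty],\qquad\theta=\max_{p\notin I}\min\{\lambda_p,\theta_p\}.$$

The next lemma bounds the influence of the other coordinates on the slope of the $p$-th equation.

**Lemma 6.5.** $\ \mathbf w^\top H(\tilde{\mathbf d},\mathbf u)\le\gamma/(4\lambda_p)$.

*Proof.* By (6), $\tilde{\mathbf d}=\tilde{\mathbf d}^\circ+S(\mathbf 1+M\tilde{\mathbf d}^\circ)$. So $\Delta\le\tau M$ and (10) give

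$$\mathbf w^\top\Delta\tilde{\mathbf d}\le3\tau\big(\mathbf w^\top\mathbf 1+\mathbf w^\top M\tilde{\mathbf d}^\circ\big).$$

The bracket equals $\gamma d_p$, because

$$\mathbf w^\top\mathbf 1=\mathbf w^\top(\mathrm{Id}-M)\mathbf d=\gamma d_p-\mathbf w^\top M\tilde{\mathbf d}^\circ .$$

Since $\mathbf u\le\mathbf r/r_p$, we obtain $\mathbf w^\top H(\tilde{\mathbf d},\mathbf u)\le\mathbf w^\top\Delta\tilde{\mathbf d}/r_p\le3\tau\gamma/\lambda_p$. ∎

To count operations, call a positive number *moderate* if it and its reciprocal are at most $2^{2^{\mathrm{poly}(n,\ell)}}$. The map $\mathbf g$ has finitely many fixed points at which $\mathrm{Id}-\mathbf g'$ is invertible. So by Fact 2.2 the numbers $y_i$, $d_i$, $\gamma$ and all nonzero $b$ are moderate, uniformly in $I$ and $p$. We assume for now that the entries of $\mathbf r$ are moderate, and hence so is $\theta$. This is checked in Section 6.3.

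**Lemma 6.6.** *Let $\lambda\ge\theta$ and $\lambda'=4\sqrt{\lambda\theta}$. Suppose that $\|\mathbf x-\mathbf y\|\le1$, and that $|x_q-y_q|\le\lambda d_q$ for all $q\notin I$. Then polynomially many arithmetic operations produce from $\mathbf x$ a vector with the same properties for $\lambda'$.*

*Proof.* We keep the coordinates in $I$, and those $p\notin I$ with $\lambda_p\le\lambda'$. Each other $p$ is treated separately, starting from the given $\mathbf x$. For such a $p$ we have $\lambda_p>\lambda'>\theta$. Hence $\theta_p\le\theta$ and $b>0$.

For complex $t$ with $|t|\le4r_p$, replace $x_p$ by $y_p+t$, and let $\mathbf z(t)$ be the completion. Put $\varphi(t)=g_p(\mathbf z(t))-z_p(t)$. Define $\mathbf w(\mathbf z)$, $\gamma(\mathbf z)$ and $b(\mathbf z)$ as above, with $\mathbf g'(\mathbf z)$ and $S(\mathbf z)$ in place of $M$ and $S$. Implicit differentiation gives

$$\varphi'(t)=-\gamma(\mathbf z(t)),\qquad\varphi''(t)=b(\mathbf z(t)).$$

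The number $b$ is a nonnegative combination of products of at most six entries of $M$ and $S$. So (8) implies $|b(\mathbf z)-b|\le b/100$, and also $|\mathbf w(\mathbf z)|\le2\mathbf w$.

We first show that $\varphi'$ has a zero near $0$. Write $\mathbf z(0)=\mathbf y+\mathbf e$. Lemma 6.4(2), with $\boldsymbol\rho=\min\{\mathbf r,\lambda\tilde{\mathbf d}\}$, gives $|\mathbf e|\le2\lambda\tilde{\mathbf d}$. At $\mathbf z=\mathbf z(0)$, the row $\mathbf w(\mathbf z)^\top(\mathrm{Id}-\mathbf g'(\mathbf z))$ vanishes on $I$ and equals $\gamma(\mathbf z)$ at $p$. Therefore

$$\gamma(\mathbf z)=\mathbf w(\mathbf z)^\top\big(\mathrm{Id}-M-H(\mathbf e)\big)\mathbf u=\gamma-\mathbf w(\mathbf z)^\top H(\mathbf e,\mathbf u).$$

With Lemma 6.5 this yields

$$|\varphi'(0)|\le\gamma\Big(1+\frac{\lambda}{\lambda_p}\Big)\le b\,d_p\,\theta\Big(1+\frac{\lambda}{\lambda'}\Big)\le\frac5{16}\,b\,\lambda'd_p .$$

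As $\varphi''\ge0.99\,b$ for real $t$, there is a real zero $t^*$ of $\varphi'$ with $|t^*|\le\lambda'd_p/3<r_p/3$.

We approximate $y_p+t^*$ by Newton's method for $\varphi'$, started at $x_p$. A step adds $\gamma(\mathbf z)/b(\mathbf z)$ to the current value, so it requires no knowledge of $\mathbf y$. Cauchy's estimate gives $|\varphi'''(t)|\le b/(100r_p)$ for $|t|\le3r_p$. So an exact step reduces the scaled error $a=|t-t^*|/r_p$, initially at most $4/3$, to at most $a^2/100$.

The completion is only available approximately. But $\gamma(\mathbf z)/b(\mathbf z)$ is holomorphic on $\|\mathbf z-\mathbf y\|\le10$ and bounded there by a moderate number. It therefore has a moderate Lipschitz constant on $\|\mathbf z-\mathbf y\|\le9$. By Lemma 6.4(3), polynomially many operations perform a step with additional error at most $\lambda'd_p/100$. The scaled errors then satisfy

$$a_{j+1}\le\frac{a_j^2}{100}+\frac{\lambda'}{100\lambda_p}.$$

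Since $\lambda_p/\lambda'$ is moderate, polynomially many steps reach $|t-t^*|\le\lambda'd_p/2$. The new coordinate is then within $\lambda'd_p<r_p$ of $y_p$. ∎

### 6.3. Enlarging the Set

**Lemma 6.7.** *Let $p$ attain the maximum in the definition of $\theta$, and put $\hat{\mathbf r}=\min\{\mathbf r,\theta\mathbf d\}$. Then $\mathbf r^+=(\tau/3)\hat{\mathbf r}$ is admissible for $I\cup\{p\}$.*

*Proof.* We have $\lambda_p\ge\theta$ and $\theta_p\ge\theta$. Thus $\hat r_p=\theta d_p\ge(M\hat{\mathbf r})_p$, and $\hat{\mathbf r}$ is a cone vector for $I\cup\{p\}$. From $\mathbf d=d_p\mathbf u+\tilde{\mathbf d}$ and Lemma 6.5,

$$\mathbf w^\top H(\hat{\mathbf r},\mathbf u)\le\theta\Big(d_pb+\frac{\gamma}{4\lambda_p}\Big)\le2\gamma .$$

Together with $H(\hat{\mathbf r})\le\Delta$, (9) and (10), this gives

$$S^+H(\hat{\mathbf r})S^+\le\tau S+(4\tau+2)\,\mathbf u\mathbf w^\top/\gamma\le3S^+ .$$

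Multiplying by $\tau/3$ finishes the proof. ∎

*Proof of Proposition 6.2.* We construct, for growing sets $I$, an admissible $\mathbf r$ and a rational SLP for some $\mathbf x$ with $|\mathbf x-\mathbf y|\le\mathbf r$. Only the existence of the program is claimed. So its constants, iteration counts and pivots may depend on $\mathbf y$.

We use constants $a2^j$, where $a$ is an integer of bounded size and $2^j$ is moderate. Such a constant has a rational SLP of polynomial size. Adding a suitable one to a coordinate improves a moderate error bound by any fixed factor.

For $I=\emptyset$ the vector $\mathbf r=\tau\mathbf y$ is admissible, and constants of this kind provide $\mathbf x$.

Now let $I$, $\mathbf r$ and $\mathbf x$ be given. Start with $\lambda=\max_{p\notin I}\lambda_p$, and apply Lemma 6.6 until $\lambda\le32\theta$. Each application replaces $\lambda/(16\theta)$ by its square root, so polynomially many suffice. The error outside $I$ is then at most $\min\{\mathbf r,32\theta\mathbf d\}\le32\hat{\mathbf r}$.

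By parts 2 and 3 of Lemma 6.4, approximating the completion gives error at most $96\hat{\mathbf r}$ in all coordinates. Adding one constant per coordinate reduces the error to $\mathbf r^+$. By Lemma 6.7 we may continue with $I\cup\{p\}$ and $\mathbf r^+$.

In each of these $n$ phases, the number $\kappa=\min_ir_i/d_i$ is replaced by one that is at least $(\tau/3)\min\{\kappa,\min_p\theta_p\}$. So the radii remain moderate throughout, as assumed.

At the end $I$ contains all indices. By Lemma 6.4(3), another $k+\mathrm{poly}(n,\ell)$ Newton steps give the required precision. ∎

## 7. Conclusions

Solving monotone polynomial systems with minima and maxima is $\mathrm{NP}^{\mathrm{PosSLP}}$-complete, and minima alone account for the full complexity. The polynomial threshold of [EKL08] for strongly connected systems without tiny components therefore has no counterpart for min-MSPEs. For Newton's method this failure is unconditional, and one square is enough to cause it. The results also show that the restriction to probabilistic systems in [ESY20] cannot be dropped for minimization, unless $\mathrm P=\mathrm{NP}$.

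Our lower bounds use minima in an essential way. They do not apply to MSPEs or to systems with maxima only, and they do not show that PosSLP itself is NP-hard. To our knowledge, that is known only conditionally [BJ24].

## References

[ABGJ18] X. Allamigeon, P. Benchimol, S. Gaubert, M. Joswig. Log-barrier interior point methods are not strongly polynomial. *SIAM J. Appl. Algebra Geom.* 2(1), 2018.

[ABKM09] E. Allender, P. Bürgisser, J. Kjeldgaard-Pedersen, P. B. Miltersen. On the complexity of numerical analysis. *SIAM J. Comput.* 38(5), 2009.

[BJ24] P. Bürgisser, G. Jindal. On the hardness of PosSLP. *SODA*, 2024.

[BN01] A. Ben-Tal, A. Nemirovski. On polyhedral approximations of the second-order cone. *Math. Oper. Res.* 26(2), 2001.

[BPR06] S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd edition. Springer, 2006.

[EGKS08] J. Esparza, T. Gawlitza, S. Kiefer, H. Seidl. Approximative methods for monotone systems of min-max-polynomial equations. *ICALP*, 2008.

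[EKL08] J. Esparza, S. Kiefer, M. Luttenberger. Convergence thresholds of Newton's method for monotone polynomial equations. *STACS*, 289–300, 2008.

[EKL10] J. Esparza, S. Kiefer, M. Luttenberger. Computing the least fixed point of positive polynomial systems. *SIAM J. Comput.* 39(6), 2010.

[ESY17] K. Etessami, A. Stewart, M. Yannakakis. A polynomial time algorithm for computing extinction probabilities of multitype branching processes. *SIAM J. Comput.* 46(5), 2017.

[ESY20] K. Etessami, A. Stewart, M. Yannakakis. Polynomial time algorithms for branching Markov decision processes and probabilistic min(max) polynomial Bellman equations. *Math. Oper. Res.* 45(1), 2020.

[EWY08] K. Etessami, D. Wojtczak, M. Yannakakis. Recursive stochastic games with positive rewards. *ICALP*, 2008.

[EY09] K. Etessami, M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. *J. ACM* 56(1), 2009.

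[Hig08] N. J. Higham. *Functions of Matrices: Theory and Computation*. SIAM, 2008.

[Mei26] A. Meiburg. ∃ℝ ⊆ CH. arXiv:2610.10514, 2026.

[MS80] G. Moore, A. Spence. The calculation of turning points of nonlinear equations. *SIAM J. Numer. Anal.* 17(4), 1980.

[PV91] P. M. Pardalos, S. A. Vavasis. Quadratic programming with one negative eigenvalue is NP-hard. *J. Global Optim.* 1, 1991.

[RMDP26] The complete computational complexity of discounted robust Markov decision processes. arXiv:2612.22698, 2026.

[SEY15] A. Stewart, K. Etessami, M. Yannakakis. Upper bounds for Newton's method on monotone polynomial systems, and P-time model checking of probabilistic one-counter automata. *J. ACM* 62(4), 2015.

[Yar17] D. Yarotsky. Error bounds for approximations with deep ReLU networks. *Neural Networks* 94, 2017.
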